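\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp Error Bounds and Converse Results for Linear Inverse Problems in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the worst-case error of a spectral regularisation method for a fixed solution when the regularisation parameter is chosen optimally for each data set. For every monotone method, every operator, and every noise level, we bound this error from above and below in terms of the noise-free error, with best possible constants. For Tikhonov regularisation, its iterated variants, and Showalter's method, we prove that it is exactly equal to the worst-case error of the best parameter chosen independently of the noise. We also replace the sufficient conditions in the convergence rates results of Albani, Elbau, de Hoop, and Scherzer by necessary and sufficient ones, and give a converse result for arbitrary rate functions.
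\end{abstract}

\section{Introduction}

Consider the equation $Lx=y$, where $L:X\to Y$ is a non-zero bounded linear operator between real Hilbert spaces and $y\in\mathcal R(L)$, and write $x^\dag$ for its solution of least norm. From data $\tilde y$ with $\|\tilde y-y\|\le\delta$, a spectral regularisation method computes
\[ x_\alpha(\tilde y)=R_\alpha\tilde y,\qquad R_\alpha=r_\alpha(L^*L)L^*,\qquad\alpha>0. \]
For instance, $r_\alpha(\lambda)=\frac1{\alpha+\lambda}$ gives Tikhonov regularisation. The quality of the method for the given solution is measured by the noise-free error $d(\alpha)=\|x_\alpha(y)-x^\dag\|^2$ and by the two worst-case errors
\[ \tilde d(\delta)=\sup_{\|\tilde y-y\|\le\delta}\,\inf_{\alpha>0}\|x_\alpha(\tilde y)-x^\dag\|^2,\qquad
\hat d(\delta)=\inf_{\alpha>0}\,\sup_{\|\tilde y-y\|\le\delta}\|x_\alpha(\tilde y)-x^\dag\|^2. \]
In $\tilde d$ the parameter may depend on the noise, while in $\hat d$ it is fixed in advance.

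Neubauer~\cite{Neu97} showed for Tikhonov regularisation that H\"older rates for $d$, for $\tilde d$, and for the spectral tail of $x^\dag$ are equivalent; see also \cite{FHM11,And15} for descriptions by distance functions and interpolation spaces. Albani, Elbau, de Hoop, and Scherzer \cite[Propositions~2.3 and~3.3]{AEHS16} extended this to general monotone methods and rate functions, under several conditions linking the two. Bo\c t, Dong, Elbau, and Scherzer \cite[Theorem~2.16]{BDES22} included oscillating methods, again under a sufficient compatibility condition. Hohage and Weidling \cite[Lemma~4.2]{HW17} proved $\hat d\le8\tilde d$ on a set of noise levels which is all of $(0,\infty)$ for methods depending continuously on $\alpha$, and used this to compare the notions of quasioptimality from~\cite{RH07}. They also stated a converse result for $\hat d$ which does not link the rate function to the method \cite[Theorem~4.1]{HW17}.

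Our aim is to find the optimal form of these statements. In Section~\ref{seExact}, we characterise the rate functions for which the spectral tail and the noise-free error have the same rate. In Section~\ref{seBounds}, we prove for all monotone methods, without any rate function, that
\begin{equation}\label{eqIntro}
0.5758\ldots\cdot\inf_{\alpha>0}\Big(\sqrt{d(\alpha)}+\delta\|R_\alpha\|\Big)\le\sqrt{\tilde d(\delta)}\le\inf_{\alpha>0}\Big(\sqrt{d(\alpha)}+\delta\|R_\alpha\|\Big)
\end{equation}
and that the constant is optimal. If the two terms are added in squares, the optimal lower constant is $1-\frac1\e$. The corresponding lower bound in \cite[Lemma~3.2]{AEHS16} depends on the method and holds only for those $\delta$ whose balancing parameter lies in the spectrum.

In Section~\ref{seNoisy}, we deduce a converse result for every rate function, and we find the exact range of validity of the equivalences in~\cite{AEHS16}. It turns out that \cite[Theorem~4.1]{HW17} needs an additional hypothesis if the spectrum has large gaps.

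Finally, we show in Section~\ref{seMinimax} that $\hat d\le2\tilde d$ for all monotone methods, and that
\[ \hat d(\delta)=\tilde d(\delta)\quad\text{for all}\quad\delta>0 \]
for a class which contains Tikhonov regularisation, iterated Tikhonov regularisation, and Showalter's method. For these methods, knowing the noise when choosing $\alpha$ does not reduce the worst-case error at all.

\section{Convergence Rates for Exact Data}\label{seExact}

We work with two classes of methods.

\begin{definition}\label{deGenerator}
A family $(r_\alpha)_{\alpha>0}$ of continuous functions $r_\alpha:[0,\infty)\to\R$ is a \emph{filter} if there is a $\rho\in(0,1)$ such that the functions
\[ q_\alpha(\lambda)=1-\lambda r_\alpha(\lambda),\qquad s_\alpha(\lambda)=\sqrt\lambda\,r_\alpha(\lambda) \]
satisfy $|s_\alpha|\le\rho/\sqrt\alpha$ for all $\alpha>0$. A filter is a \emph{generator} if, in addition,
\begin{enumerate}
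\item every $q_\alpha$ is decreasing with values in $[0,1]$,
\item for every $\lambda>0$, the map $\alpha\mapsto q_\alpha(\lambda)$ is continuous, increasing, and tends to $0$ as $\alpha\to0$,
\item there is a $\tilde\rho\in(0,1)$ with $q_\alpha^2(\alpha)\le\tilde\rho$ for all $\alpha>0$.
\end{enumerate}
\end{definition}

Monotonicity is always meant in the non-strict sense. Generators are the methods of \cite[Definition~2.1]{AEHS16}, together with the convergence requirement suggested there. Filters also include the oscillating methods of~\cite{BDES22}. Every filter satisfies
\begin{equation}\label{eqLow}
q_\alpha(\lambda)\ge1-\rho\sqrt{\lambda/\alpha}\qquad\text{and}\qquad\|R_\alpha\|\le\rho/\sqrt\alpha.
\end{equation}

\begin{example}\label{exClassical}
Let
\[ q_\alpha(\lambda)=\Big(1+\frac\lambda{m\alpha}\Big)^{-m}\quad\text{for }m\in[1,\infty),\qquad q_\alpha(\lambda)=\e^{-\lambda/\alpha}\quad\text{for }m=\infty. \]
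This is Tikhonov regularisation for $m=1$, its $m$-fold iteration with parameter $m\alpha$ for integer $m$, and Showalter's method for $m=\infty$. We have $\e^{-\lambda/\alpha}\le q_\alpha(\lambda)\le\frac\alpha{\alpha+\lambda}$, so all of these are generators, with $\rho=\max_{t>0}(1-\e^{-t})/\sqrt t<1$.
\end{example}

\begin{notation}\label{noSetting}
A \emph{problem} is a pair $(L,y)$ as in the introduction. We write $\sigma$ for the spectrum and $E$ for the spectral measure of $L^*L$, and set $e(\lambda)=\|E_{[0,\lambda]}x^\dag\|^2$. Then $e(0)=0$ and $d(\alpha)=\int q_\alpha^2\dd e$.

A \emph{rate function} is a continuous, increasing function $\varphi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. As in~\cite{AEHS16}, we put
\[ \tilde\varphi(\alpha)=\sqrt{\alpha\varphi(\alpha)},\qquad\psi(\delta)=\frac{\delta^2}{\tilde\varphi^{-1}(\delta)}=\varphi(\tilde\varphi^{-1}(\delta)). \]
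We compare the following three properties of a problem, each required for some constant $c>0$:
\begin{align}
e(\lambda)&\le c\varphi(\lambda)\quad\text{for all }\lambda>0,\tag{S}\label{S}\\
d(\alpha)&\le c\varphi(\alpha)\quad\text{for all }\alpha>0,\tag{E}\label{E}\\
\tilde d(\delta)&\le c\psi(\delta)\quad\text{for all }\delta>0.\tag{N}\label{N}
\end{align}
\end{notation}

By \eqref{eqLow}, we have $(1-\rho)^2e(\alpha)\le d(\alpha)$, so \eqref{E} implies \eqref{S}. Choosing $\alpha=\tilde\varphi^{-1}(\delta)$ and using the triangle inequality shows that \eqref{E} also implies \eqref{N}. These two implications are standard and hold for every filter. We begin with the reverse of the first.

\begin{proposition}\label{thExact}
Let $(r_\alpha)$ be a filter, $\varphi$ a rate function, and $\Lambda>0$. Set $\bar q_\alpha(\lambda)=\max_{t\in[\lambda,\Lambda]}|q_\alpha(t)|$. The following statements are equivalent:
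\begin{enumerate}
\item There is a constant $A$ with
\begin{equation}\label{eqIntegral}
\int_0^\Lambda\bar q_\alpha^2(\lambda)\dd\varphi(\lambda)\le A\varphi(\alpha)\quad\text{for all}\quad\alpha>0.
\end{equation}
\item For every problem with $\|L\|^2\le\Lambda$, \eqref{S} implies \eqref{E}.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume \eqref{eqIntegral} and \eqref{S}. Every non-empty set $\{\lambda\in(0,\Lambda]\mid\bar q_\alpha^2(\lambda)>t\}$ is an interval with left end point $0$. Its measure with respect to $\mathrm de$ is therefore at most $c$ times its measure with respect to $\mathrm d\varphi$. Integration over $t>0$ gives $d(\alpha)\le\int\bar q_\alpha^2\dd e\le cA\varphi(\alpha)$.

Conversely, assume (ii), and let $L$ be multiplication by $\sqrt\lambda$ on $L^2(0,\Lambda)$. The solutions satisfying \eqref{S} form a Banach space with norm
\[ \|x\|_\varphi^2=\sup_{0<\lambda\le\Lambda}\frac1{\varphi(\lambda)}\int_0^\lambda x^2(t)\dd t. \]
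The operators $x\mapsto q_\alpha x/\sqrt{\varphi(\alpha)}$ from this space to $L^2(0,\Lambda)$ are bounded, and by (ii) they form a pointwise bounded family. The uniform boundedness principle yields an $A$ with $\|q_\alpha x\|^2\le A\varphi(\alpha)\|x\|_\varphi^2$ for all $\alpha$ and $x$.

Fix $\alpha,\varepsilon>0$ and a partition $0=\lambda_0<\dots<\lambda_n=\Lambda$. For $1\le i<n$, choose an interval $J_i\subset[\lambda_i,\Lambda]$ of positive length on which $q_\alpha^2\ge\bar q_\alpha^2(\lambda_i)-\varepsilon$, and define $x\ge0$ by
\[ x^2=\sum_{i=1}^{n-1}\frac{\varphi(\lambda_i)-\varphi(\lambda_{i-1})}{|J_i|}\,\mathbf 1_{J_i}. \]
Then $\|x\|_\varphi\le1$, and so
\[ \sum_{i=1}^{n-1}\big(\bar q_\alpha^2(\lambda_i)-\varepsilon\big)\big(\varphi(\lambda_i)-\varphi(\lambda_{i-1})\big)\le A\varphi(\alpha). \]
Since $\bar q_\alpha$ and $\varphi$ are continuous, letting $\varepsilon$ and the mesh size tend to zero gives \eqref{eqIntegral}.
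\end{proof}

\begin{remark}
For generators, $\bar q_\alpha=q_\alpha$. The hypotheses in \cite[Proposition~2.3]{AEHS16} and \cite[Theorem~2.16]{BDES22} are thus sufficient criteria for \eqref{eqIntegral}. For Tikhonov regularisation, \eqref{eqIntegral} reads $\alpha^2\int_\alpha^\Lambda\lambda^{-2}\dd\varphi(\lambda)=\mathcal O(\varphi(\alpha))$, a condition of Bari--Stechkin type.
\end{remark}

\section{Error Bounds for Noisy Data}\label{seBounds}

Throughout this section, $(r_\alpha)$ is a generator. The functions $q_\alpha(\lambda)$ and $s_\alpha(\lambda)$ are separately continuous and monotone in $\alpha$, hence jointly continuous on $(0,\infty)\times[0,\infty)$. Therefore $\|R_\alpha\|=\max_\sigma s_\alpha$ is continuous and decreasing in $\alpha$. By dominated convergence, $d$ is continuous and increasing, with $d(\alpha)\to0$ as $\alpha\to0$.

We first reduce to noise whose sign is aligned with the solution. This device is taken from the proof of \cite[Lemma~4.2]{HW17}.

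\begin{lemma}\label{thModel}
For every problem there are a measure space $(\Omega,\mu)$, a measurable function $\ell:\Omega\to(0,\|L\|^2]$, and a non-negative $x\in L^2(\mu)$ such that, with
\[ H_\delta=\{h\in L^2(\mu)\mid h\ge0,\ \|h\|\le\delta\},\qquad F(\alpha,h)=\|q_\alpha(\ell)x+s_\alpha(\ell)h\|^2, \]
we have $d(\alpha)=F(\alpha,0)$, $\|R_\alpha\|=\sup_{h\in H_1}\|s_\alpha(\ell)h\|$, and
\[ \tilde d(\delta)=\sup_{h\in H_\delta}\inf_{\alpha>0}F(\alpha,h),\qquad\hat d(\delta)=\inf_{\alpha>0}\sup_{h\in H_\delta}F(\alpha,h). \]
\end{lemma}
\begin{proof}
By the spectral theorem, we may identify $\mathcal N(L)^\perp$ with a space $L^2(\mu)$ on which $L^*L$ is multiplication by a function $\ell>0$. After a further multiplication by a sign, $x^\dag$ corresponds to a function $x\ge0$. With the polar decomposition $L=U(L^*L)^{1/2}$, we get
\[ x^\dag-x_\alpha(\tilde y)=q_\alpha(\ell)x+s_\alpha(\ell)h,\qquad h=U^*(y-\tilde y), \]
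and $h$ runs through the whole ball of radius $\delta$ in $L^2(\mu)$. Since $q_\alpha,s_\alpha\ge0$, replacing $h$ by $|h|$ does not decrease the error for any $\alpha$.
\end{proof}

All terms in $F$ are non-negative, so that
\begin{equation}\label{eqCross}
F(\alpha,h)\ge d(\alpha)+\|s_\alpha(\ell)h\|^2\quad\text{for all}\quad h\ge0.
\end{equation}
We compare $\tilde d$ with the two usual error splittings
\[ B_1(\delta)=\inf_{\alpha>0}\Big(\sqrt{d(\alpha)}+\delta\|R_\alpha\|\Big)^2,\qquad B_2(\delta)=\inf_{\alpha>0}\big(d(\alpha)+\delta^2\|R_\alpha\|^2\big). \]
The triangle inequality and \eqref{eqCross} give
\begin{equation}\label{eqChain}
\tilde d\le\hat d\qquad\text{and}\qquad B_2\le\hat d\le B_1\le2B_2.
\end{equation}
For $p\in\{1,2\}$, let $k_p(t)=(1-t^{p/2})^{2/p}$ on $[0,1]$, and define $\theta_p\in(0,1)$ by
\[ \int_0^{\theta_p}\frac{\mathrm dt}{k_p(t)}=1. \]
Then $\theta_2=1-\frac1\e$ and $\sqrt{\theta_1}=1-\frac1w=0.5758\ldots$, where $w>1$ solves $w-\log w=\frac32$.

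\begin{proposition}\label{thBounds}
For every generator, every problem, and every $\delta>0$, we have
\begin{equation}\label{eqBounds}
\theta_1B_1(\delta)\le\tilde d(\delta)\le B_1(\delta)\qquad\text{and}\qquad\Big(1-\frac1\e\Big)B_2(\delta)\le\tilde d(\delta)\le2B_2(\delta).
\end{equation}
\end{proposition}
\begin{proof}
The upper bounds are contained in \eqref{eqChain}. For the lower bounds, we spread the energy of the noise over the critical directions of many parameters.

Fix $p\in\{1,2\}$, write $B=B_p(\delta)$, and assume $B>0$. Let $0<\theta<\theta_p$. By the definition of $\theta_p$, we can choose $\varepsilon>0$ small and $n$ large so that the weights
\[ c_i=\frac{\theta}{n(1-\varepsilon)k_p(i\theta/n)},\quad i=1,\dots,n,\qquad\text{satisfy}\qquad\sum_{i=1}^nc_i\le1. \]
Put $t_i=i\theta B/n$. The definition of $B$ shows that
\[ \delta^2\|R_\alpha\|^2\ge Bk_p(i\theta/n)>0\quad\text{whenever}\quad d(\alpha)\le t_i. \]
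By \eqref{eqLow}, the set $\{\alpha\mid d(\alpha)\le t_i\}$ is thus bounded. By the properties of $d$, it is an interval $(0,\alpha_i]$. Choose $h_i\in H_\delta$ with $\|s_{\alpha_i}(\ell)h_i\|^2\ge(1-\varepsilon)Bk_p(i\theta/n)$. As $s_\alpha$ decreases in $\alpha$, we obtain
\[ c_i\|s_\alpha(\ell)h_i\|^2\ge\frac{\theta B}n\quad\text{whenever}\quad d(\alpha)\le t_i. \]
The function $h=(\sum_ic_ih_i^2)^{1/2}$ belongs to $H_\delta$. For every $\alpha>0$, the inequality \eqref{eqCross} gives
\[ F(\alpha,h)\ge d(\alpha)+\sum_{i=1}^nc_i\|s_\alpha(\ell)h_i\|^2\ge d(\alpha)+\frac{\theta B}n\,\#\{i\mid t_i\ge d(\alpha)\}\ge\theta B, \]
because at least $n-nd(\alpha)/(\theta B)$ of the indices satisfy $t_i\ge d(\alpha)$. Hence $\tilde d(\delta)\ge\theta B$, and we let $\theta\to\theta_p$.
\end{proof}

\begin{remark}
Continuity in $\alpha$ was needed only to find a largest parameter in each sublevel set of $d$. The same proof therefore gives \eqref{eqBounds} for the Landweber iteration with step size at most $\|L\|^{-2}$, the infima being taken over the iteration index.
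\end{remark}

\begin{proposition}\label{thSharp}
None of the four constants in \eqref{eqBounds} can be improved.
\end{proposition}
\begin{proof}
For the upper bounds, take any generator, $X=Y=\R$, and $L=y=\delta=1$. The data $\tilde y=0$ show that $\tilde d(1)\ge1$. Since $\sqrt{d(\alpha)}=q_\alpha(1)$ and $\|R_\alpha\|=1-q_\alpha(1)$, and $q_\alpha(1)$ takes every value in $(0,1)$, we have $B_1(1)=1$ and $B_2(1)=\frac12$.

For the lower bounds, we approximate the spectral cut-off. Let $\tau\in(1,2)$, and let $Q$ be continuous and decreasing with $Q=1$ on $[0,\frac1\tau]$, $Q(1)=\frac12$, and $Q=0$ on $[\tau,\infty)$. Then $q_\alpha(\lambda)=Q(\lambda/\alpha)$ defines a generator, because $(1-Q(t))/\sqrt t$ attains its maximum and is everywhere less than $1$.

Fix $p\in\{1,2\}$, $\lambda_*=1/k_p(\theta_p)$, and $\Lambda>2\lambda_*$. Let $L$ be multiplication by $\sqrt\lambda$ on $L^2(0,\Lambda)$, and let $x^\dag=\sqrt{e'}$, where
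\[ e(\lambda)=0\quad\text{on }[0,1],\qquad e(\lambda)=k_p(1/\lambda)\quad\text{on }[1,\Lambda]. \]
The function $k_p$ is its own inverse. Hence $e(\lambda_*)=\theta_p$, and the substitution $t=e(\lambda)$ gives
\begin{equation}\label{eqMoment}
\int_0^{\lambda_*}\lambda\dd e(\lambda)=\int_0^{\theta_p}\frac{\mathrm dt}{k_p(t)}=1.
\end{equation}

For $\alpha\le\Lambda/\tau$, we have $d(\alpha)\ge e(\alpha/\tau)$ and $\|R_\alpha\|^2\ge1/(\tau\alpha)$. With $a=(\tau/\alpha)^{p/2}$, this yields
\[ d(\alpha)^{p/2}+\|R_\alpha\|^p\ge(1-a)_++\tau^{-p}a\ge\tau^{-p}. \]
For larger $\alpha$, we have $d(\alpha)\ge e(\Lambda/\tau^2)$. Thus $B_p(1)\ge\min\{\tau^{-2},e(\Lambda/\tau^2)\}$, which tends to $1$ as $\tau\to1$ and $\Lambda\to\infty$.

On the other hand, convexity of the square gives for every $h\in H_1$ that
\[ F(\alpha,h)\le\int_0^\Lambda q_\alpha\dd e+\int_0^\Lambda\frac{1-q_\alpha(\lambda)}\lambda\,h^2(\lambda)\dd\lambda. \]
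We average this over $\alpha\in(0,\lambda_*)$. The mean of $q_\alpha(\lambda)$ is at most $(1-\frac\lambda{\tau\lambda_*})_+$, and the mean of $1-q_\alpha(\lambda)$ is at most $\tau\lambda/\lambda_*$. Therefore
\[ \tilde d(1)\le\int_0^{\tau\lambda_*}\Big(1-\frac\lambda{\tau\lambda_*}\Big)\dd e(\lambda)+\frac\tau{\lambda_*}. \]
The right-hand side does not depend on $\Lambda$, and by \eqref{eqMoment} it tends to $\theta_p$ as $\tau\to1$.
\end{proof}

\begin{remark}
The constant $1-\frac1\e$ and the averaging argument have well-known counterparts in the randomised ski rental problem~\cite{KMMO94}.
\end{remark}

\section{Convergence Rates for Noisy Data}\label{seNoisy}

The estimate \eqref{eqBounds} shows that the noisy error depends on $\alpha$ through the true norm $\|R_\alpha\|$, which can be much smaller than $1/\sqrt\alpha$. If the noise-free rate is expressed through this norm, no hypothesis on $\varphi$ is needed. The argument follows the balancing idea of \cite{AEHS16,HW17}.

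\begin{proposition}\label{thConverse}
For every generator, every rate function, and every problem, the following statements are equivalent:
\begin{enumerate}
\item The rate \eqref{N} holds.
\item There is a constant $C>0$ such that
\[ d(\alpha)\le C\varphi(C\gamma)\quad\text{for all}\quad\alpha,\gamma>0\quad\text{with}\quad\gamma\|R_\alpha\|^2\ge1. \]
\end{enumerate}
If \eqref{N} holds with the constant $c$, then one can take $C=2c$.
\end{proposition}
\begin{proof}
Assume (i), let $\gamma\|R_\alpha\|^2\ge1$, and put $\delta=\tilde\varphi(2c\gamma)$. Then $\psi(\delta)=\varphi(2c\gamma)$ and $\delta^2\|R_\alpha\|^2\ge\delta^2/\gamma=2c\psi(\delta)$. The monotonicity of $d$ and $\|R_\alpha\|$, together with \eqref{eqBounds}, gives
\[ \min\{d(\alpha),\delta^2\|R_\alpha\|^2\}\le B_2(\delta)\le\frac\e{\e-1}\,c\psi(\delta)<2c\psi(\delta). \]
Hence $d(\alpha)\le2c\varphi(2c\gamma)$.

Assume (ii). Given $\delta$, let $\gamma=\tilde\varphi^{-1}(\delta)/C$, so that $\delta^2/\gamma=C\varphi(C\gamma)=C\psi(\delta)$. If $\gamma\|R_\alpha\|^2=1$ for some $\alpha$, then $B_2(\delta)\le2C\psi(\delta)$. Otherwise $\gamma\|R_\alpha\|^2<1$ for all $\alpha$ by continuity and \eqref{eqLow}, and letting $\alpha\to0$ gives $B_2(\delta)\le C\psi(\delta)$. In both cases $\tilde d(\delta)\le4C\psi(\delta)$.
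\end{proof}

\begin{remark}
Suppose there is a $K$ such that $\sigma$ meets $[\alpha,K\alpha]$ for all $\alpha\le\|L\|^2$. Then $(1-\sqrt{\tilde\rho})^2/(K\alpha)\le\|R_\alpha\|^2\le1/\alpha$ for these $\alpha$. For such operators, \eqref{N} is equivalent to the existence of a $C$ with $d(\alpha)\le C\varphi(C\alpha)$ for all $\alpha$, whatever the rate function.
\end{remark}

We now return to the properties \eqref{S}, \eqref{E}, and \eqref{N} for arbitrary spectra. Fix $\Lambda>0$. Following~\cite{MP03}, we call $\varphi$ a \emph{qualification} if there is a constant $A$ with
\begin{equation}\label{eqQual}
q_\alpha^2(\lambda)\varphi(\lambda)\le A\varphi(\alpha)\quad\text{for all}\quad0<\alpha\le\lambda\le\Lambda.
\end{equation}

\begin{lemma}\label{thTail}
Let $(r_\alpha)$ be a filter and $\varphi$ a rate function.
\begin{enumerate}
\item If \eqref{N} holds with the constant $c$, then $e(\lambda)\le c\varphi(c\lambda)$ for all $\lambda>0$.
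\item If $\varphi$ is a qualification, then $\sup_{0<\alpha\le\Lambda}\varphi(K\alpha)/\varphi(\alpha)<\infty$ for every $K>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use the familiar test of deleting a part of the solution from the data. Let $e(\lambda)>0$ and $\delta^2=\lambda e(\lambda)$. The data $\tilde y=y-LE_{[0,\lambda]}x^\dag$ satisfy $\|\tilde y-y\|\le\delta$ and $E_{[0,\lambda]}x_\alpha(\tilde y)=0$ for all $\alpha$. Thus
\[ \frac{\delta^2}\lambda=e(\lambda)\le\tilde d(\delta)\le c\psi(\delta)=\frac{c\delta^2}{\tilde\varphi^{-1}(\delta)}. \]
It follows that $\tilde\varphi^{-1}(\delta)\le c\lambda$, and so $e(\lambda)\le c\varphi(\tilde\varphi^{-1}(\delta))\le c\varphi(c\lambda)$.

(ii) By \eqref{eqLow}, $q_\alpha(\alpha/\rho)\ge1-\sqrt\rho$. Hence $\varphi(\alpha/\rho)\le A(1-\sqrt\rho)^{-2}\varphi(\alpha)$ for $\alpha\le\rho\Lambda$. Applying this $k$ times, where $\rho^{-k}\ge K$, covers all $\alpha\le\rho^k\Lambda$. On $[\rho^k\Lambda,\Lambda]$ the quotient is continuous.
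\end{proof}

\begin{proposition}\label{thTriple}
Let $(r_\alpha)$ be a filter and $\varphi$ a rate function. The properties \eqref{S}, \eqref{E}, and \eqref{N} are equivalent for every problem with $\|L\|^2\le\Lambda$ if and only if \eqref{eqIntegral} holds for some constant $A$.
\end{proposition}
\begin{proof}
The condition is necessary by Proposition~\ref{thExact}. If it holds, then \eqref{S} implies \eqref{E}, which implies \eqref{N}. The integral in \eqref{eqIntegral} is at least $q_\alpha^2(\lambda)\varphi(\lambda)$ for every $\lambda\le\Lambda$, so $\varphi$ is a qualification. As $e$ is constant on $[\Lambda,\infty)$, Lemma~\ref{thTail} shows that \eqref{N} implies \eqref{S}.
\end{proof}

The equivalence of \eqref{E} and \eqref{N} alone has a wider range. We determine it for the following class, whose name refers to total positivity of order two~\cite{Kar68}.

\begin{definition}\label{deTP}
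A generator is \emph{totally positive} if, for every $\lambda>0$, the derivative $\dot q_\alpha(\lambda)=\partial_\alpha q_\alpha(\lambda)$ exists, is positive, and is continuous in $\alpha$, and if
\begin{enumerate}
\item every $r_\alpha$ is decreasing,
\item for $\alpha<\beta$, the quotient $\dot q_\beta/\dot q_\alpha$ is increasing on $(0,\infty)$.
\end{enumerate}
\end{definition}

The generators of Example~\ref{exClassical} are totally positive. Indeed, (i) holds because $q_\alpha$ is convex. The quotient in (ii) is a positive multiple of $\big(\frac{m\alpha+\lambda}{m\beta+\lambda}\big)^{m+1}$ for $m<\infty$, and of $\e^{\lambda/\alpha-\lambda/\beta}$ for $m=\infty$.

\begin{proposition}\label{thUniform}
Let $(r_\alpha)$ be a generator and $\varphi$ a rate function. Each of the following statements implies the next, and for totally positive generators all three are equivalent:
\begin{enumerate}
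\item There is a constant $A$ with $q_\alpha^2(\lambda)\varphi(\beta)\le Aq_\beta^2(\lambda)\varphi(\alpha)$ for all $0<\alpha\le\beta\le\lambda\le\Lambda$.
\item For every $c>0$ there is a $\tilde c>0$ such that every problem with $\|L\|^2\le\Lambda$ which satisfies \eqref{N} with the constant $c$ satisfies \eqref{E} with the constant $\tilde c$.
\item The function $\varphi$ is a qualification.
\end{enumerate}
\end{proposition}
\begin{proof}
\leavevmode
\begin{itemize}
\item Assume (i). Taking $\beta=\lambda$ shows that $\varphi$ is a qualification. For $\beta\in\sigma\setminus\{0\}$, we have $\|R_\beta\|^2\ge(1-\sqrt{\tilde\rho})^2/\beta$. By Proposition~\ref{thConverse} and Lemma~\ref{thTail}, there is a constant $c_1$, depending on the problem only through $c$, with
\[ d(\beta)\le c_1\varphi(\beta)\quad\text{for }\beta\in\sigma\setminus\{0\},\qquad e(\alpha)\le c_1\varphi(\alpha)\quad\text{for }\alpha>0. \]
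If $\alpha\ge\|L\|^2$, then $d(\alpha)\le e(\alpha)$. Otherwise, let $\beta$ be the smallest point of $\sigma\cap[\alpha,\infty)$. Then
\[ d(\alpha)\le e(\alpha)+\int_{[\beta,\Lambda]}q_\alpha^2\dd e\le e(\alpha)+A\frac{\varphi(\alpha)}{\varphi(\beta)}d(\beta)\le(1+A)c_1\varphi(\alpha). \]

\item Assume (ii). For $\lambda\in(0,\Lambda]$, consider the problem
\begin{equation}\label{eqScalar}
X=Y=\R,\qquad L=\sqrt\lambda,\qquad x^\dag=\sqrt{\varphi(\lambda)}.
\end{equation}
Letting $\alpha\to\infty$ and $\alpha\to0$ gives $\tilde d(\delta)\le\min\{\varphi(\lambda),\delta^2/\lambda\}$. This is at most $\psi(\delta)$, as one sees by distinguishing $\tilde\varphi^{-1}(\delta)\ge\lambda$ and $\tilde\varphi^{-1}(\delta)<\lambda$. Thus \eqref{N} holds with $c=1$. Since $d(\alpha)=q_\alpha^2(\lambda)\varphi(\lambda)$, we obtain \eqref{eqQual}.

\item Assume (iii), and let the generator be totally positive. For $\alpha\le\beta\le\lambda$ and $\gamma<\gamma'$, we have $\dot q_\gamma(\lambda)\dot q_{\gamma'}(\beta)\le\dot q_\gamma(\beta)\dot q_{\gamma'}(\lambda)$. Integrating over $\gamma\in(0,\alpha)$ and $\gamma'\in(\alpha,\beta)$ gives $q_\alpha(\lambda)q_\beta(\beta)\le q_\alpha(\beta)q_\beta(\lambda)$. With \eqref{eqLow} and \eqref{eqQual}, we conclude that
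\[ (1-\rho)^2q_\alpha^2(\lambda)\varphi(\beta)\le q_\beta^2(\lambda)q_\alpha^2(\beta)\varphi(\beta)\le Aq_\beta^2(\lambda)\varphi(\alpha).\qedhere \]
\end{itemize}
\end{proof}

Statement (i) is the first of the two quotient conditions in \cite[Proposition~3.3]{AEHS16}, and the splitting at a spectral gap comes from there. The other hypotheses of that result are thus not needed, while this one is necessary for totally positive generators. For the classical methods, it remains necessary when $\tilde c$ may depend on the problem.

\begin{proposition}\label{thSingle}
Let $(r_\alpha)$ be one of the generators of Example~\ref{exClassical}. Then \eqref{E} and \eqref{N} are equivalent for every problem with $\|L\|^2\le\Lambda$ if and only if $\varphi$ is a qualification.

If $\varphi$ is not a qualification, but
\begin{equation}\label{eqPointwise}
A_\nu=\sup_{\alpha>0}\frac{q_\alpha^2(\nu)}{\varphi(\alpha)}<\infty\quad\text{for every}\quad\nu\in(0,\Lambda],
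\end{equation}
then there is a problem with a compact, injective operator of infinite rank for which $\hat d\le c\psi$ holds for some $c$ and \eqref{E} fails.
\end{proposition}
\begin{proof}
Sufficiency follows from Proposition~\ref{thUniform}. If $A_\nu=\infty$ for some $\nu$, then the problem \eqref{eqScalar} with $\lambda=\nu$ satisfies \eqref{N} but not \eqref{E}. It remains to prove the second assertion.

Choose $\alpha_n\le\lambda_n\le\Lambda$ with
\begin{equation}\label{eqViolation}
q_{\alpha_n}^2(\lambda_n)\varphi(\lambda_n)\ge4^n\varphi(\alpha_n),\qquad n\ge1.
\end{equation}
If $\lambda_n\ge\nu$, then $4^n\le A_\nu\varphi(\Lambda)$. Hence $\lambda_n\to0$. We claim that for every $\nu\in(0,\Lambda]$
\[ \varepsilon_n(\nu)=\sup_{\lambda_n\le\gamma\le\nu}\frac{q^2_{\sqrt{\gamma\lambda_n}}(\nu)}{\varphi(\gamma)}\to0\quad\text{as}\quad n\to\infty. \]
\begin{itemize}
\item Let $m<\infty$. From \eqref{eqPointwise} at the point $\Lambda$, we get $\varphi(\alpha)\ge c_1\alpha^{2m}$ on $(0,\Lambda]$ for some $c_1>0$. Since $q_\alpha(\lambda)\le(m\alpha/\lambda)^m$, the inequality \eqref{eqViolation} gives $\varphi(\lambda_n)\ge c_1m^{-2m}4^n\lambda_n^{2m}$. For $\gamma\in[\lambda_n,\nu]$, it follows that
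\[ \varphi(\gamma)\ge\sqrt{\varphi(\gamma)\varphi(\lambda_n)}\ge c_1m^{-m}2^n(\gamma\lambda_n)^m, \]
whereas $q^2_{\sqrt{\gamma\lambda_n}}(\nu)\le(m/\nu)^{2m}(\gamma\lambda_n)^m$. So $\varepsilon_n(\nu)=\mathcal O(2^{-n})$.
\item Let $m=\infty$. Then $q_\alpha^2(\nu)=\e^{-\nu/\alpha}q_\alpha^2(\nu/2)\le A_{\nu/2}\e^{-\nu/\alpha}\varphi(\alpha)$. As $\sqrt{\gamma\lambda_n}\le\min\{\gamma,\sqrt{\nu\lambda_n}\}$, we get $\varepsilon_n(\nu)\le A_{\nu/2}\exp(-\sqrt{\nu/\lambda_n})$.
\end{itemize}
Passing to a subsequence, which preserves \eqref{eqViolation}, we may assume that $\lambda_{n+1}<\lambda_n$ and $\varepsilon_{n+1}(\lambda_n)\le1$ for all $n$.

On the space of square summable sequences, define $(Lx)_n=\sqrt{\lambda_n}\,x_n$ and $x_n^\dag=\sqrt{2^{-n}\varphi(\lambda_n)}$. Then $d(\alpha_n)\ge2^n\varphi(\alpha_n)$, so \eqref{E} fails.

Now let $\delta>0$ and $\gamma=\tilde\varphi^{-1}(\delta)$. If $\gamma\ge\lambda_1$, then $B_2(\delta)\le\|x^\dag\|^2\le\varphi(\gamma)=\psi(\delta)$. If $\lambda_{n+1}\le\gamma<\lambda_n$, take $\alpha=\sqrt{\gamma\lambda_{n+1}}$. From $1-q_\alpha(\lambda)\le\min\{1,\lambda/\alpha\}$, we obtain
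\[ \|R_\alpha\|^2\le\max\Big\{\frac1{\lambda_n},\frac{\lambda_{n+1}}{\alpha^2}\Big\}=\frac1\gamma. \]
Moreover,
\[ d(\alpha)\le q_\alpha^2(\lambda_n)\|x^\dag\|^2+\varphi(\lambda_{n+1})\le(\|x^\dag\|^2+1)\varphi(\gamma). \]
Thus $B_2\le(\|x^\dag\|^2+2)\psi$, and \eqref{eqChain} completes the proof.
\end{proof}

\begin{example}
Consider Tikhonov regularisation and
\[ \varphi(\alpha)=\alpha^2\exp\big(\operatorname{dist}(-\log\alpha,\{1,2,4,8,\dots\})\big). \]
As a function of $\log\alpha$, $\log\varphi$ is piecewise linear with slopes $1$ and $3$. So $\varphi$ is a strictly increasing rate function with $\varphi(K\alpha)\le K^3\varphi(\alpha)$ for $K\ge1$. It satisfies \eqref{eqPointwise}, because $\varphi(\alpha)\ge\alpha^2$. It is not a qualification: for $\alpha=\exp(-2^{k+1})$ and $\lambda=\exp(-3\cdot2^{k-1})$, we have $q_\alpha^2(\lambda)\varphi(\lambda)\ge\frac14\exp(2^{k-1})\varphi(\alpha)$.

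Proposition~\ref{thSingle} thus provides an ill-posed problem with $\hat d=\mathcal O(\psi)$ and $d\ne\mathcal O(\varphi)$, although $\varphi$ grows polynomially. This contradicts \cite[Theorem~4.1]{HW17} as stated in its arXiv version. The proof there computes $\|R_\alpha\|$ as a supremum over all $\lambda\ge0$ instead of over $\sigma$. Up to constants, this makes no difference under the gap condition in the remark after Proposition~\ref{thConverse}.
\end{example}

\section{Relation to A Priori Parameter Choices}\label{seMinimax}

We finally compare $\tilde d$ with $\hat d$. We fix a generator, a problem, and $\delta>0$, and use the notation of Lemma~\ref{thModel}. The first step is to restrict the parameter to a finite set.

\begin{lemma}\label{thGrid}
For every $\varepsilon>0$, there are parameters $0<\alpha_1<\dots<\alpha_n$ with
\[ \sup_{h\in H_\delta}\min_{1\le i\le n}F(\alpha_i,h)\le\Big(\sqrt{\tilde d(\delta)}+\varepsilon\Big)^2. \]
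\end{lemma}
\begin{proof}
Put $\alpha_0=0$ and $q_0=0$. By dominated convergence, $\alpha\mapsto q_\alpha(\ell)x$ is continuous from $[0,\infty)$ to $L^2(\mu)$. We can thus choose the parameters so that $\delta\|R_{\alpha_n}\|\le\varepsilon$ and $\|(q_{\alpha_i}-q_{\alpha_{i-1}})(\ell)x\|\le\varepsilon$ for all $i$. Let $h\in H_\delta$. For $\alpha\in(\alpha_{i-1},\alpha_i]$, monotonicity gives
\[ \sqrt{F(\alpha,h)}\ge\|q_{\alpha_{i-1}}(\ell)x+s_{\alpha_i}(\ell)h\|\ge\sqrt{F(\alpha_i,h)}-\varepsilon. \]
For $\alpha>\alpha_n$, it gives $\sqrt{F(\alpha,h)}\ge\|q_{\alpha_n}(\ell)x\|\ge\sqrt{F(\alpha_n,h)}-\varepsilon$.
\end{proof}

\begin{proposition}\label{thTwo}
For every generator, every problem, and every $\delta>0$, we have $\tilde d(\delta)\le\hat d(\delta)\le2\tilde d(\delta)$. The factor $2$ cannot be replaced by any number less than $\frac\e{\e-1}$.
\end{proposition}
\begin{proof}
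Take the parameters of Lemma~\ref{thGrid}, and set $M=\sup_{h\in H_\delta}\min_iF(\alpha_i,h)$. The function $F(\alpha,h)$ is concave in $h^2$, and the set of squares of elements of $H_\delta$ is convex. Therefore
\[ \{v\in\R^n\mid\text{there is an }h\in H_\delta\text{ with }v_i\le F(\alpha_i,h)\text{ for all }i\} \]
is convex. It is disjoint from $(M,\infty)^n$. Separating the two sets, we find a probability vector $\pi$ with $\sum_i\pi_iF(\alpha_i,h)\le M$ for all $h\in H_\delta$.

Let $j$ be a median of $\pi$, that is, $\sum_{i\le j}\pi_i\ge\frac12$ and $\sum_{i\ge j}\pi_i\ge\frac12$. For $h\in H_\delta$ and $z=h/\sqrt\ell$, the values
\[ u_i=q_{\alpha_i}(\ell)x+s_{\alpha_i}(\ell)h=z+q_{\alpha_i}(\ell)(x-z) \]
are, at each point of $\Omega$, non-negative and monotone in $i$. Hence $\sum_i\pi_iu_i^2\ge\frac12u_j^2$ pointwise. Integration gives $F(\alpha_j,h)\le2M$ for all $h\in H_\delta$. So $\hat d(\delta)\le2M$, and we let $\varepsilon\to0$.

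The last assertion follows from $\hat d\ge B_2$ and Proposition~\ref{thSharp}.
\end{proof}

In particular, $\hat d$ and $\tilde d$ differ in general. For totally positive generators, however, $F$ has a saddle point, even though it need not be convex in $\alpha$. The reason is that the difference between the solution and the amplified worst noise changes sign at most once along the spectrum.

\begin{lemma}\label{thSaddle}
Let the generator be totally positive, let $\lambda_1,\dots,\lambda_n,x_1,\dots,x_n>0$, and consider
\[ F(\alpha,h)=\sum_{j=1}^n\big(q_\alpha(\lambda_j)x_j+s_\alpha(\lambda_j)h_j\big)^2\quad\text{on}\quad H_\delta=\{h\in[0,\infty)^n\mid|h|\le\delta\}. \]
For every interval $[a,b]\subset(0,\infty)$, there are $\alpha_*\in[a,b]$ and $h_*\in H_\delta$ with
\[ F(\alpha_*,h)\le F(\alpha_*,h_*)\le F(\beta,h_*)\quad\text{for all}\quad h\in H_\delta,\ \beta\in[a,b]. \]
\end{lemma}
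\begin{proof}
Since $\dot q_\alpha>0$, we have $0<q_\alpha(\lambda_j)<1$. So $F(\alpha,h)$ is strictly concave in $(h_1^2,\dots,h_n^2)$, and it has a unique maximiser $h(\alpha)\in H_\delta$. By uniqueness and compactness, $h(\alpha)$ is continuous in $\alpha$, and so is
\[ G(\alpha)=\partial_\beta F(\beta,h(\alpha))\big|_{\beta=\alpha}. \]

Fix $\alpha$, and write $h=h(\alpha)$, $z_j=h_j/\sqrt{\lambda_j}$, and
\[ u_j(\beta)=q_\beta(\lambda_j)x_j+s_\beta(\lambda_j)h_j=z_j+q_\beta(\lambda_j)(x_j-z_j)>0. \]
The vector $h$ also maximises $F(\alpha,\cdot)$ on the whole ball of radius $\delta$, and the gradient does not vanish at $h$. Hence there is a Lagrange multiplier $\kappa>0$ with $s_\alpha(\lambda_j)u_j(\alpha)=\kappa h_j$, that is,
\[ r_\alpha(\lambda_j)u_j(\alpha)=\kappa z_j\quad\text{for all}\quad j. \]
Thus $x_j-z_j$, which has the sign of $u_j(\alpha)-z_j$, has the sign of $\kappa-r_\alpha(\lambda_j)$. As $r_\alpha$ is decreasing, we conclude that
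\begin{equation}\label{eqSign}
x_i<z_i\quad\text{and}\quad x_j>z_j\qquad\text{imply}\qquad\lambda_i<\lambda_j.
\end{equation}

Next, we have
\[ \partial_\beta F(\beta,h)=2\sum_{j=1}^nu_j(\beta)(x_j-z_j)\dot q_\beta(\lambda_j), \]
and
\[ (u_j(\beta)-u_j(\alpha))(x_j-z_j)=(q_\beta(\lambda_j)-q_\alpha(\lambda_j))(x_j-z_j)^2. \]
Let $\beta>\alpha$. Then the last expression is non-negative. Moreover, \eqref{eqSign} and Definition~\ref{deTP}~(ii) provide a $c_\beta>0$ such that $\dot q_\beta(\lambda_j)/\dot q_\alpha(\lambda_j)$ is at least $c_\beta$ if $x_j>z_j$, and at most $c_\beta$ if $x_j<z_j$. Therefore
\[ \partial_\beta F(\beta,h)\ge2\sum_{j=1}^nu_j(\alpha)(x_j-z_j)\dot q_\beta(\lambda_j)\ge2c_\beta\sum_{j=1}^nu_j(\alpha)(x_j-z_j)\dot q_\alpha(\lambda_j)=c_\beta G(\alpha). \]
For $\beta<\alpha$, both inequalities are reversed, and we get $\partial_\beta F(\beta,h)\le c_\beta G(\alpha)$ for some $c_\beta>0$.

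Choose $\alpha_*=a$ if $G(a)\ge0$, and otherwise $\alpha_*=b$ if $G(b)\le0$. In the remaining case, let $\alpha_*$ be a zero of $G$ in $(a,b)$. With $h_*=h(\alpha_*)$, the function $F(\cdot,h_*)$ is then decreasing on $[a,\alpha_*]$ and increasing on $[\alpha_*,b]$.
\end{proof}

\begin{proposition}\label{thMinimax}
Let the generator be totally positive, for instance one of those in Example~\ref{exClassical}. Then, for every problem and every $\delta>0$,
\[ \sup_{\|\tilde y-y\|\le\delta}\,\inf_{\alpha>0}\|x_\alpha(\tilde y)-x^\dag\|=\inf_{\alpha>0}\,\sup_{\|\tilde y-y\|\le\delta}\|x_\alpha(\tilde y)-x^\dag\|. \]
\end{proposition}
\begin{proof}
We first show that, for every interval $[a,b]\subset(0,\infty)$,
\begin{equation}\label{eqInterval}
\sup_{h\in H_\delta}\inf_{\alpha\in[a,b]}F(\alpha,h)=\inf_{\alpha\in[a,b]}\sup_{h\in H_\delta}F(\alpha,h).
\end{equation}
Suppose that $\ell$ takes finitely many values $\lambda_j$ on sets $\Omega_j$, and that $x_j=\|x\mathbf 1_{\Omega_j}\|>0$ for all $j$. With $h_j=\|h\mathbf 1_{\Omega_j}\|$, we have
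\[ F(\alpha,h)\le\sum_j\big(q_\alpha(\lambda_j)x_j+s_\alpha(\lambda_j)h_j\big)^2, \]
with equality for all $\alpha$ if $h$ is a multiple of $x$ on each $\Omega_j$. Both sides of \eqref{eqInterval} thus agree with their finite-dimensional counterparts, which are equal by Lemma~\ref{thSaddle}.

In general, replace $\ell$ by the step function $\lceil k\ell\rceil/k$, $k\in\mathbb N$, and discard the level sets on which every $L^2$ function vanishes. Replace $x$ by a non-negative function within distance $\frac1k$ which does not vanish identically on any remaining level set. The functions $q_\alpha(\lambda)$ and $s_\alpha(\lambda)$ are uniformly continuous on $[a,b]\times[0,\|L\|^2+1]$. So the modified functions $\sqrt F$ converge to the original one uniformly on $[a,b]\times H_\delta$ as $k\to\infty$, and \eqref{eqInterval} follows.

Now take the parameters of Lemma~\ref{thGrid} and $[a,b]=[\alpha_1,\alpha_n]$. Then \eqref{eqInterval} gives
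\[ \hat d(\delta)\le\sup_{h\in H_\delta}\inf_{\alpha\in[a,b]}F(\alpha,h)\le\sup_{h\in H_\delta}\min_{1\le i\le n}F(\alpha_i,h)\le\Big(\sqrt{\tilde d(\delta)}+\varepsilon\Big)^2. \]
Letting $\varepsilon\to0$ and recalling $\tilde d\le\hat d$ finishes the proof.
\end{proof}

\section*{Conclusion}

For every generator and every solution, the optimised error splitting describes the best worst-case error at each noise level up to the optimal constants in \eqref{eqIntro}. The three rates considered in~\cite{AEHS16} are equivalent for all problems exactly under the integral condition \eqref{eqIntegral}, even for oscillating filters. For the methods of Example~\ref{exClassical}, the noisy and the noise-free rate are equivalent for all problems exactly when the rate function is a qualification, and the supremum over the noise commutes with the infimum over the parameter.

Two questions remain open for generators which are not totally positive. We know only that the best constant in $\hat d\le C\tilde d$ lies between $\frac\e{\e-1}$ and $2$, and the sufficient and the necessary condition in Proposition~\ref{thUniform} are not shown to coincide.

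\end{document}
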